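\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{[\![#1]\!]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cor}{\mathsf{C}}
\newcommand{\Rem}{\mathsf{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Moderate deviations for multiscale particle systems]{Moderate deviations for multiscale weakly interacting particle systems in all dimensions and all scaling regimes}
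\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the empirical measure of $N$ fully coupled slow-fast diffusions with mean field interaction, as $N\to\infty$ and the scale separation parameter $\eps$ tends to zero. Bezemek and Spiliopoulos proved a moderate deviations principle in dimension one, for scalings in a window tied to $\eps$. For smooth coefficients we prove the principle in every dimension. When the empirical measure is centered at the law of the slow-fast McKean-Vlasov equation, no relation between $\eps$, $N$ and the scaling is needed if the fast motion is contractive, as they assume, or the noise is nondegenerate, or the particles move in a periodic two-scale medium. For a general ergodic fast motion a polynomial relation suffices, and an example shows that it cannot simply be dropped. When the centering is at the homogenized law, we show that the rate function is unchanged below a critical scaling and is translated by an explicit bias at that scaling. Above it no principle holds, unless the bias vanishes.
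\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the moderate deviations principle (MDP) for the interacting particle system
\begin{equation}\label{eq:system}
\begin{aligned}
dX^i_t&=\Big[\frac1\eps b+c\Big](X^i_t,Y^i_t,\mu^N_t)\,dt+\sigma(X^i_t,Y^i_t,\mu^N_t)\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\\
dY^i_t&=\Big[\frac1{\eps^2}f+\frac1\eps g\Big](X^i_t,Y^i_t,\mu^N_t)\,dt+\frac1\eps\tau(X^i_t,Y^i_t,\mu^N_t)\,dW^i_t,\qquad t\in[0,T].
\end{aligned}
\end{equation}
The slow components $X^i$ take values in $\R^d$, and the fast components $Y^i$ in $\Y=\R^m$ or $\Y=\mathbb T^m$. The $W^i$ are independent standard Brownian motions in $\R^n$, all particles start at $z_0=(x_0,y_0)$, and $\eps=\eps(N)\to0$.

There are two natural deterministic approximations of $\mu^N$. The first is the law $\mu^\eps$ of the slow component of the McKean-Vlasov equation obtained by letting $N\to\infty$ with $\eps$ fixed. The second is the homogenized law $\bar\mu=\lim_{\eps\to0}\mu^\eps$. Given a scaling sequence $a=a(N)$ with
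\[
a\to0,\qquad h:=a\sqrt N\to\infty,
\]
we look for large deviations principles with speed $a^{-2}$ for
\begin{equation}\label{eq:Z}
Z^N=h(\mu^N-\mu^\eps)\qquad\text{and}\qquad \bar Z^N=h(\mu^N-\bar\mu).
\end{equation}

Without multiple scales, the MDP for weakly interacting one-dimensional diffusions is due to Budhiraja and Wu \cite{BW}. The work closest to ours is that of Bezemek and Spiliopoulos \cite[Theorem 3.2]{BS}. They prove the principle for $\bar Z^N$ when $d=m=1$, the fast motion is a contractive perturbation of an Ornstein-Uhlenbeck process, the solutions of several Poisson equations satisfy prescribed growth bounds, and
\begin{equation}\label{eq:window}
h\eps\to0,\qquad h\eps^{\rho}\ \text{has a limit in $(0,\infty]$ for some }\rho\in(0,1).
\end{equation}
Higher dimensions and the regime $h\eps\to\lambda>0$ are left open there \cite[Section 11 and Remark 6.2]{BS}. Large deviations in the periodic two-scale setting are treated in \cite{BS3}, and rates of homogenization for McKean-Vlasov equations in \cite{BS2,LWX}. The later deviation results \cite{HLL,HHLY} concern the small noise limit of one McKean-Vlasov process, rather than an empirical measure. To our knowledge, \cite{BS} is the only available MDP for \eqref{eq:system}.

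We make three contributions. Firstly, we remove the window \eqref{eq:window}. Theorem \ref{thm:main} gives the MDP for $Z^N$ for all sequences $\eps$ and $a$, with a rate function that does not depend on them. This holds under the contractivity hypothesis of \cite{BS}, and also for nondegenerate noise and for periodic two-scale media. For a general ergodic fast motion it holds as soon as $h$ is bounded by some power of $1/\eps$. Example \ref{ex:counter} shows that the statement is false if none of these conditions is imposed.

Secondly, the dimensions are arbitrary and the hypotheses concern only the coefficients. The correctors may be unbounded and the homogenized diffusion may degenerate. In exchange we ask for more smoothness than \cite{BS}; see Remark \ref{rem:compare}.

Thirdly, Theorem \ref{thm:hom} describes $\bar Z^N$ in terms of $\lambda=\lim h\eps$. For $\lambda=0$ the rate function is that of \cite{BS}. For $0<\lambda<\infty$ it is translated by $\lambda\mu^{(1)}$, where $\mu^\eps=\bar\mu+\eps\mu^{(1)}+o(\eps)$. For $\lambda=\infty$ there is no principle unless $\mu^{(1)}$ vanishes. Thus the first condition in \eqref{eq:window} is in general necessary for the conclusion of \cite{BS}, and the second is not needed.

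Like \cite{BW,BS}, we use the weak convergence approach \cite{DE,BD}. Negative Sobolev spaces are classical in fluctuation theory \cite{FM}. So are, in homogenization, perturbed test functions \cite{PSV,PV} and initial layers \cite{KY}; see \cite{XZ} for a recent splitting of the joint law into a slow part and a layer. The difficulty is that averaging produces errors of order $\eps$, which are then multiplied by $h$. Two devices deal with this. We apply the same test functions to the particles and to the McKean-Vlasov equation, so that each error is $\eps$ times another fluctuation. This can be iterated, as in Levi's parametrix method, to turn a bound that is polynomial in $1/\eps$ into a uniform one. We also switch off the control of any particle that has used too much energy. This affects a fraction $O(h^{-2})$ of the particles and gives moments of all orders for the fast components.

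Section \ref{sec:notation} contains the assumptions, and Section \ref{sec:main} the results and examples. The controlled system is introduced in Section \ref{sec:control}. Sections \ref{sec:ergodic} and \ref{sec:uniform} prove the uniform bounds, and Section \ref{sec:limit} identifies the limit. The two theorems are proved in Sections \ref{sec:laplace} and \ref{sec:hom}, and Section \ref{sec:concl} lists open questions. The appendices contain moment bounds and regularity estimates.

\section{Notation, Topologies, and Assumptions}\label{sec:notation}
We write $z=(x,y)$ and $\ip y=(1+|y|^2)^{1/2}$, with $\ip y=1$ on the torus. Let $e_\xi(x)=e^{i\xi\cdot x}$ and $\Lambda=(1+|\xi|^2)^{1/2}$. The Sobolev space $H^{-l}=H^{-l}(\R^d)$ has the norm
\begin{equation}\label{eq:fourier}
\|\eta\|_{-l}^2=\int_{\R^d}|\ip{\eta,e_\xi}|^2\Lambda^{-2l}d\xi,
\end{equation}
its dual is $H^l$, and $H^\infty=\bigcap_lH^l$. For $l>d/2$ the set $\mc P$ of probability measures on $\R^d$ is a bounded convex subset of $H^{-l}$.

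\begin{defi}
A function $G(z,\mu)$ on $\R^d\times\Y\times\mc P$ is \textbf{admissible} if there are $j$-linear forms $G^{(j)}(z,\mu)$ on $\bigcup_lH^{-l}$, smooth in $z$, such that $G^{(0)}=G$,
\[
G^{(j)}(z,\nu)-G^{(j)}(z,\mu)=\int_0^1G^{(j+1)}(z,\mu+\theta(\nu-\mu))[\nu-\mu,\cdot\,]\,d\theta,
\]
and for all $j,l,\alpha,\beta$ there are $C,p$ with
\begin{equation}\label{eq:adm}
\|\partial_x^\alpha\partial_y^\beta G^{(j)}(z,\mu)\|_{l}\le C\ip y^p\qquad\text{for all }z,\mu.
\end{equation}
Here $\|\cdot\|_l$ is the norm of a multilinear form on $H^{-l}$. We regard $G'=G^{(1)}$ as an element of $H^\infty$.
\end{defi}
Thus $G'$ is the linear functional derivative. Typical examples are smooth functions of $z$ and of finitely many quantities $\ip{\mu,\varphi}$ or $(\varphi*\mu)(x)$ with $\varphi\in H^\infty$, whose derivatives are bounded by powers of $\ip y$.

We will use deterministic families of admissible functions, indexed by $N$, $\xi$ and time parameters. We write $G=\OO(\varsigma)$ if \eqref{eq:adm} holds with $C\varsigma\Lambda^{|\alpha|}$ in place of $C$, where $C$ and $p$ do not depend on the indices. We write $G'=\OO(\varsigma)$ if this is required only for $j\ge1$. For instance $e_\xi=\OO(1)$. Sizes multiply under products, an $x$-derivative costs a factor $\Lambda$, and a $y$-derivative costs nothing. If $G'=\OO(\varsigma)$, then $G'[\eta]=\OO(\varsigma\|\eta\|_{-l})$ and $G(\cdot,\mu)-G(\cdot,\nu)=\OO(\varsigma\|\mu-\nu\|_{-l})$ for each $l$.

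The generator of one particle is $L^\eps=\eps^{-2}L^0+\eps^{-1}L^1+L^2$, where
\[
L^0=f\cdot\nabla_y+\tfrac12\tau\tau^\top\!:\nabla_y^2,\quad
L^1=b\cdot\nabla_x+g\cdot\nabla_y+\sigma\tau^\top\!:\nabla_x\nabla_y,\quad
L^2=c\cdot\nabla_x+\tfrac12\sigma\sigma^\top\!:\nabla_x^2 .
\]
These operators act on $G(z,\mu)$ with the same $\mu$ in the coefficients, unless a subscript specifies another measure. We also put $\nabla^\eps G=\sigma^\top\nabla_xG+\eps^{-1}\tau^\top\nabla_yG$. Our standing assumptions are the following, with some $\kappa>0$.
\begin{enumerate}[label=A\arabic*)]
\item The coefficients are admissible, $\sigma$ and $\tau$ are bounded, and $|b|+|c|+|g|\le C\ip y$.
\item $\tau\tau^\top\ge\kappa\,\mathrm{Id}$. If $\Y=\R^m$, then $y\cdot f\le C-\kappa|y|^2$.
\item $\bar b=0$, where $\bar G(x,\mu)=\int G(x,y,\mu)\pi(dy;x,\mu)$ and $\pi(\cdot;x,\mu)$ is the invariant law of $L^0$.
\end{enumerate}
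The last assumption offers four alternatives. Only the first involves the scaling.
\begin{enumerate}[label=A\arabic*),start=4]
\item At least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\sup_Nh\eps^K<\infty$ for some integer $K\ge1$.
\item $\Y=\R^m$, the coefficients are Lipschitz in $z$ uniformly in $\mu$, and
\[
2(f(x,y_1,\mu)-f(x,y_2,\mu))\cdot(y_1-y_2)+3|\tau(x,y_1,\mu)-\tau(x,y_2,\mu)|^2\le-\kappa|y_1-y_2|^2 .
\]
\item $|\sigma^\top v_1+\tau^\top v_2|^2\ge\kappa(|v_1|^2+|v_2|^2)$ for all $v_1\in\R^d$ and $v_2\in\R^m$.
\item $\Y=\mathbb T^d$ and $(f,g,\tau)=(b,c,\sigma)$, so that $Y^i=y_0+(X^i-x_0)/\eps$.
\end{enumerate}
\end{enumerate}
In cases (ii)--(iv) put $K=7$. If several cases hold, any one may be used. We fix
\[
k=\lfloor d/2\rfloor+4K+5,\qquad r=k+2,
\]
so that $k>d/2+4K+4$.

By A1) and A2), \eqref{eq:system} has a unique global strong solution. Let $\rho^\eps_t$ be the law at time $t$ of a weak solution of the McKean-Vlasov equation with generator $L^\eps_{\mu^\eps_t}$ started at $z_0$, where $\mu^\eps_t$ is the $x$-marginal of $\rho^\eps_t$. Solutions exist by the usual compactness argument. We do not need uniqueness: the results hold for any choice.

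Let $Q_s$ be the semigroup of $L^0$, with $(x,\mu)$ frozen. The next lemma is proved in Appendix \ref{app:poisson}.
\begin{lemma}\label{lem:poisson}
If $G=\OO(\varsigma)$, then $\bar G=\OO(\varsigma)$ and $Q_sG-\bar G=\OO(\varsigma(1+s)^{-3})$. Hence $\mathsf PG=\int_0^\infty(Q_sG-\bar G)ds$ is $\OO(\varsigma)$, has $\pi$-average zero, and solves $L^0\mathsf PG=\bar G-G$.
\end{lemma}
Put $\Phi=\mathsf Pb$ and $\Sigma=\sigma+\nabla_y\Phi\,\tau$. For $\phi=\phi(x)$ define
\[
\phi_1=\Phi\cdot\nabla\phi,\qquad \phi_2=\mathsf P(L^1\phi_1+L^2\phi),\qquad \bar L\phi=\overline{L^1\phi_1+L^2\phi}.
\]
Since $L^0(\Phi\Phi^\top)$ has average zero,
\[
\bar L\phi=\overline{(c+L^1\Phi)}\cdot\nabla\phi+\tfrac12\overline{\Sigma\Sigma^\top}:\nabla^2\phi .
\]
The second order coefficient is nonnegative, and all $x$-derivatives of the coefficients are bounded. We can therefore use Ole\u{\i}nik's estimates for degenerate parabolic equations; see \cite[Section 3.2]{SV} and \cite[Theorem 2.1]{GGK}. They say the following. For a continuous path $(\nu_s)$ in $\mc P$, the martingale problem for $\bar L_{\nu_s}$ is well posed. For $\phi\in C_b^\infty$, the problem $\partial_sv+\bar L_{\nu_s}v=0$, $v_t=\phi$, has a classical solution. For every integer $l\ge0$, uniformly in $\nu$ and $s\le t\le T$,
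\begin{equation}\label{eq:oleinik}
\|v_s\|_{C^l_b}\le C_l\|\phi\|_{C^l_b},\qquad \|v_s\|_{H^l}\le C_l\|\phi\|_{H^l}.
\end{equation}
Let $\Psi(\nu)$ be the flow of marginals of this diffusion started at $x_0$. Take $\phi=e_\xi$ and apply It\^o's formula to $v$ along the diffusion associated with a second path $\tilde\nu$. This gives
\begin{equation}\label{eq:Psi}
\|\Psi(\nu)_t-\Psi(\tilde\nu)_t\|_{-k}\le C\int_0^t\|\nu_s-\tilde\nu_s\|_{-k}\,ds .
\end{equation}
The values of $\Psi$ have uniformly bounded second moments, so Picard iteration yields a unique fixed point $\bar\mu$. This is the homogenized law. We set $\bar\rho_t(dz)=\bar\mu_t(dx)\pi(dy;x,\bar\mu_t)$. The linearized generator is
\[
\mc L_t\phi=\bar L_{\bar\mu_t}\phi+B_t\phi,\qquad B_t\phi=\ip{\bar\mu_t,(\bar L\phi)'(\cdot,\bar\mu_t)}\in H^\infty .
\]

\begin{lemma}\label{lem:K}
For $\ell\in C([0,T];H^{-k})$ there is a unique $Z=\mc K\ell\in C([0,T];H^{-r})$ with
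\begin{equation}\label{eq:linear}
\ip{Z_t,\phi}=\int_0^t\ip{Z_s,\mc L_s\phi}\,ds+\ip{\ell_t,\phi},\qquad \phi\in H^\infty .
\end{equation}
Moreover $\|Z_t\|_{-r}\le\|\ell_t\|_{-k}+C\int_0^t\|\ell_s\|_{-k}\,ds$.
\end{lemma}
\begin{proof}
The operators $B_t$ are bounded on $H^l$ for $l>d/2+2$. By \eqref{eq:oleinik} and Duhamel's series, $\mc L_t$ has a backward propagator $U_{s,t}$ that is bounded on these spaces. For any solution, differentiating $\ip{Z_s-\ell_s,U_{s,t}\phi}$ in $s$ gives
\[
\ip{Z_t-\ell_t,\phi}=\int_0^t\ip{\ell_s,\mc L_sU_{s,t}\phi}\,ds .
\]
Conversely, this formula defines a solution, and it implies the bound. If $\ell\in C([0,T];H^{-k+2})$, then $Z$ is bounded in $H^{-k}$, and so is continuous in $H^{-r}$ by \eqref{eq:linear}. Continuity for general $\ell$ follows by density.
\end{proof}

\section{Main Results}\label{sec:main}
Let $\mc U=L^2(dt\,\bar\rho_t(dz);\R^n)$. For $u\in\mc U$ and $Z\in C([0,T];H^{-r})$ define
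\begin{equation}\label{eq:rate}
\ip{\ell^u_t,\phi}=\int_0^t\ip{\bar\rho_s,\nabla\phi\cdot\Sigma(\cdot,\bar\mu_s)u_s}\,ds,\qquad
I(Z)=\inf\Big\{\tfrac12\|u\|_{\mc U}^2:\ Z=\mc K\ell^u\Big\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{thm}\label{thm:main}
Let $d,m\ge1$, $\eps\to0$, $a\to0$ and $a\sqrt N\to\infty$, and assume A1)--A4). Then $Z^N=a\sqrt N(\mu^N-\mu^\eps)$ satisfies the large deviations principle on $C([0,T];H^{-r})$ with speed $a^{-2}$ and good rate function $I$.
\end{thm}

To describe the other centering, define $\mu^{(1)}=\mc K\ell^*$, where
\begin{equation}\label{eq:bias}
\ip{\ell^*_t,\phi}=\phi_1(z_0,\delta_{x_0})+\int_0^t\big\langle\bar\rho_s,\big(L^2\phi_1+L^1\phi_2+\phi_1'[\partial_s\bar\mu_s]\big)(\cdot,\bar\mu_s)\big\rangle\,ds .
\end{equation}

\begin{thm}\label{thm:hom}
Assume A1)--A3). Then $(\mu^\eps-\bar\mu)/\eps\to\mu^{(1)}$ in $C([t_0,T];H^{-r})$ for every $t_0\in(0,T)$, and also for $t_0=0$ if $b\equiv0$. Let $a$ be as in Theorem \ref{thm:main} and suppose that $a\sqrt N\eps\to\lambda\in[0,\infty]$. At speed $a^{-2}$, the following hold for $\bar Z^N=a\sqrt N(\mu^N-\bar\mu)$.
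\begin{enumerate}[label=(\alph*)]
\item If $\lambda=0$, then $\bar Z^N$ satisfies the large deviations principle on $C([0,T];H^{-r})$ with good rate function $I$.
\item If $0<\lambda<\infty$, then for each $t_0$ as above it satisfies the principle on $C([t_0,T];H^{-r})$ with good rate function
\[
I_\lambda(\bar Z)=\inf\{I(Z):\ Z+\lambda\mu^{(1)}=\bar Z\text{ on }[t_0,T]\}.
\]
If $\Phi(z_0,\delta_{x_0})\ne0$, then $\bar Z^N$ is not tight in $C([0,T];H^{-r})$.
\item If $\lambda=\infty$, A4) holds and $\mu^{(1)}\not\equiv0$, then $\bar Z^N$ satisfies no large deviations principle on $C([0,T];H^{-r})$.
\end{enumerate}
Except in (c), one may take $K=1$, that is, $r=\lfloor d/2\rfloor+11$.
\end{thm}

\begin{remark}\label{rem:compare}
The system of \cite{BS} is the case $d=m=1$, $n=2$, with diffusion coefficients $(\sigma,0)$ and $(\tau_1,\tau_2)$. Then \eqref{eq:rate} is the feedback form of the rate function in \cite[Corollary 3.3]{BS}. Theorem \ref{thm:hom}(a) holds in $H^{-11}$, which embeds continuously in the weighted space used there. Condition A4)(ii) consists of the contractivity inequality assumed in \cite{BS} and the Lipschitz continuity that appears in its sufficient conditions. Our regularity hypothesis is stronger: \cite{BS} requires finitely many derivatives, and imposes decay only on the functional derivatives of the homogenized coefficients.
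\end{remark}

\subsection{Examples}
\begin{example}
Let $\nabla V_1\in C_b^\infty(\R^d)$ and $\nabla V_3\in H^\infty$, and put $F=-\nabla V_1-\nabla V_3*\mu$. Particles in a two-scale potential, as in \cite{GP}, correspond to
\[
b=f=-\nabla V_2(y),\qquad c=g=F,\qquad \sigma=\tau=\sqrt2\,\mathrm{Id},\qquad V_2\in C^\infty(\mathbb T^d).
\]
Here A4)(iv) holds. Interacting Langevin particles of mass $\eps^2$ correspond to $b=y$, $f=-y$, $g=F$, $c=0$, $\sigma=0$ and $\tau=\sqrt2\,\mathrm{Id}$. Here A4)(ii) holds and $\Phi=y$ is unbounded. Theorem \ref{thm:main} applies to both models for all $\eps$ and $a$. Neither satisfies the hypotheses of \cite{BS}, even for $d=1$.
\end{example}

\begin{example}
Take $d=m=1$, $b=0$, $c=y$, $f=-y$, $g=1$, $\sigma=(1,0)$ and $\tau=(0,1)$. Then $\phi_1=0$ and $\phi_2=y\,\partial_x\phi$, and $\ip{\mu^{(1)}_t,\phi}=t\ip{\bar\mu_t,\partial_x\phi}$. So the three regimes of Theorem \ref{thm:hom} already differ for this linear model.
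\end{example}

\begin{example}[Theorem \ref{thm:main} is false without A4)]\label{ex:counter}
Let $d=2$, $m=1$, $T=1$ and $z_0=0$. Choose $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-2,2]$, put $\varphi(x)=x_1e^{-x_1^2}\chi(x_2)$, and consider
\begin{gather*}
dX^{i,1}=dW^{i,1},\qquad dX^{i,2}=\big[\sin\big(X^{i,2}(Y^i)^4\big)+\ip{\mu^N,\varphi}^2\big]dt,\\
dY^i=-\eps^{-2}Y^idt+\eps^{-1}dW^{i,2}.
\end{gather*}
Assumptions A1)--A3) hold, and $0\le X^{i,2}\le2$. In the McKean-Vlasov equation $\ip{\mu^\eps_t,\varphi}=0$, so the second coordinate stays at $0$. In the particle system $\ip{\mu^N_t,\varphi}$ is an average of i.i.d.\ centered processes. By the central limit theorem for its time integral, $\int_{1/3}^{2/3}\ip{\mu^N_t,\varphi}^2dt\ge N^{-2}$ with probability tending to one.

Take $\eps=(\log N)^{-1/8}$, $h=N^{1/4}$ and $R=(12\log N)^{1/4}$. Let $\Omega_i$ be the event that $|X^{i,1}_1|\le2$ and $R\le Y^i_t\le R+2$ for all $t\in[1/3,1]$. These events are independent. Girsanov's theorem, applied to a tube of radius one in the time scale $t/\eps^2$, gives $\Prob(\Omega_i)\ge e^{-CR^2/\eps^2}=N^{-o(1)}$. On $\Omega_i$ and for $t\ge1/3$, the sine is at least $R^4X^{i,2}/2$ whenever $X^{i,2}\le(R+2)^{-4}$. Hence, on $\Omega_i$ and the event of the previous paragraph,
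\[
X^{i,2}_1\ge\min\{(R+2)^{-4},N^{-2}e^{R^4/6}\}=(R+2)^{-4}.
\]
For $\phi(x)=x_2\chi(x_1)\chi(x_2)$ we conclude that $\ip{Z^N_1,\phi}\ge N^{1/4-o(1)}$ with probability tending to one. So $Z^N$ satisfies no large deviations principle with a good rate function, whatever $r$ is.
\end{example}

\section{Formulation of the Controlled System}\label{sec:control}
From now on $N$ is large. The positive constants $C$ and $c_0$ do not depend on $N$, $\xi$ or time. We write $\|\cdot\|_{L^q}$ for the norm of $L^q(\Omega)$, or of $L^q(\Omega;H^{-k})$ for random distributions.

For progressively measurable $u=(u^1,\dots,u^N)$, let $\tilde\Xi^i=(\tilde X^i,\tilde Y^i)$ solve \eqref{eq:system} with $dW^i$ replaced by $dW^i+h^{-1}u^idt$. Let $\tilde\rho$ and $\tilde\mu$ be the empirical measures of the $\tilde\Xi^i$ and of the $\tilde X^i$, and put $\tilde Z=h(\tilde\mu-\mu^\eps)$. For bounded continuous $F$, the representation of \cite{BoD,BD} reads
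\begin{equation}\label{eq:rep}
-a^2\log\E e^{-F(Z^N)/a^2}=\inf_u\E\big[\mathsf e^N+F(\tilde Z)\big],\qquad \mathsf e^N=\frac1{2N}\sum_i\int_0^T|u^i_t|^2dt .
\end{equation}
Stopping a nearly optimal control when its running cost reaches $M$ increases the expectation by at most $C(F)/M$. We therefore fix $M$ and consider controls with $\mathsf e^N\le M$ almost surely. Constants may depend on $M$, but not otherwise on the controls.

Let $\check u^i$ be $u^i$ switched off when $\int_0^t|u^i_s|^2ds$ reaches $h^2$. Let $\check\Xi^i=(\check X^i,\check Y^i)$ solve the equation of $\tilde\Xi^i$ with the control $\check u^i$ and \emph{the same measure argument $\tilde\mu$}. Write $\check\rho$ for the empirical measure of the $\check\Xi^i$. Pathwise uniqueness and Chebyshev's inequality give
\begin{equation}\label{eq:few}
\#\{i:\check\Xi^i\not\equiv\tilde\Xi^i\}\le2MN/h^2 .
\end{equation}
The next lemma is proved in Appendix \ref{app:moments}.
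\begin{lemma}\label{lem:moments}
For all $p,q\ge2$ there is $C$ such that, for $t\le T$,
\[
\ip{\rho^\eps_t,\ip y^p}\le C,\qquad \big\|(\ip{\check\rho_t,\ip y^p}-C)_+\big\|_{L^q}\le CN^{-1/2},\qquad \big\|\ip{\tilde\rho_t,\ip y^2}\big\|_{L^q}\le C .
\]
\end{lemma}

For admissible $G$ define its fluctuation and its averaged derivative by
\[
\fl G_t=h\big(\ip{\check\rho_t,G(\cdot,\tilde\mu_t)}-\ip{\rho^\eps_t,G(\cdot,\mu^\eps_t)}\big),\qquad A^G_t=\ip{\check\rho_t,G'(\cdot,\tilde\mu_t)}\in H^k .
\]
Note that $\fl G_0=0$. By It\^o's formula, $d\tilde Z_t=\eps^{-1}J_t\,dt+d\mc N_t$, where
\begin{align*}
\ip{J_t,\phi}&=h\big(\ip{\tilde\rho_t,\eps L^\eps_{\tilde\mu_t}\phi}-\ip{\rho^\eps_t,\eps L^\eps_{\mu^\eps_t}\phi}\big),\qquad \eps L^\eps\phi=b\cdot\nabla\phi+\eps L^2\phi,\\
\ip{\mc N_t,\phi}&=\frac1N\sum_i\int_0^t\nabla\phi(\tilde X^i_s)\cdot\sigma(\tilde\Xi^i_s,\tilde\mu_s)(h\,dW^i_s+u^i_s\,ds).
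\end{align*}
The quantities to be bounded are
\[
\Gamma(t)=\sup_{s\le t}\|\tilde Z_s\|_{L^4},\qquad \Theta(t)=\|J_t\|_{L^4},\qquad S(t)=1+\Gamma(t)+\int_0^t\Theta(s)\,ds .
\]
They are bounded on $[0,T]$ for each $N$, because
\begin{equation}\label{eq:trivial}
\|\tilde Z_t\|_{-k}\le Ch,\qquad \|J_t\|_{-k}\le Ch\ip{\tilde\rho_t,\ip y^2}^{1/2}.
\end{equation}

We record three elementary estimates. First, \eqref{eq:few}, the linear growth of $b,c$ and the Cauchy-Schwarz inequality give, for $\phi=\phi(x)$,
\begin{equation}\label{eq:compare}
|\ip{\tilde Z_t,\phi}-\fl\phi_t|\le C\|\phi\|_\infty/h,\qquad \big\|\ip{J_t,e_\xi}-\fl{\eps L^\eps e_\xi}_t\big\|_{L^4}\le C\Lambda^2 .
\end{equation}
Second, if $G'=\OO(\varsigma)$, then
\begin{equation}\label{eq:freeze}
\big\|\fl{G-G(\cdot,\mu^\eps_t)}_t\big\|_{L^4}\le C\varsigma(1+\Gamma(t)),\qquad \|\ip{J_t,A^G_t}\|_{L^4}\le C\varsigma(1+\Theta(t)).
\end{equation}
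Indeed, the two random variables are bounded by $C\varsigma\ip{\check\rho_t,\ip y^p}$ times $\|\tilde Z_t\|_{-k}$ and $\|J_t\|_{-k}$, respectively. By Lemma \ref{lem:moments}, the moment is at most a constant plus a variable of size $N^{-1/2}$ in $L^8$. The latter is handled by \eqref{eq:trivial} and $h\le\sqrt N$.

Third, let $\beta^i$ be progressively measurable with $\|(N^{-1}\sum_i|\beta^i_s|^2)^{1/2}\|_{L^4}\le\varsigma_s$. The Burkholder-Davis-Gundy, Cauchy-Schwarz and Minkowski inequalities give
\begin{equation}\label{eq:noise}
\frac1a\Big\|\sup_t\Big|\frac hN\sum_i\int_0^t\beta^i_s\cdot dW^i_s\Big|\Big\|_{L^4}+\Big\|\frac1N\sum_i\int_0^T|\beta^i_s||u^i_s|\,ds\Big\|_{L^4}\le C\Big(\int_0^T\varsigma_s^2\,ds\Big)^{1/2}.
\end{equation}

We now derive the evolution of $\fl G$. Since $\ip{\partial_s\mu^\eps_s,\phi}=\ip{\rho^\eps_s,L^\eps_{\mu^\eps_s}\phi}$, we have
\begin{equation}\label{eq:speed}
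\|\partial_s\mu^\eps_s\|_{-k}\le C/\eps .
\end{equation}
For admissible $G_s$ that is continuously differentiable in $s$, put $\mc DG_s=(\partial_s+L^\eps)G_s+G_s'[\partial_s\mu^\eps_s]$. Then
\begin{equation}\label{eq:chain}
\frac d{ds}\ip{\rho^\eps_s,G_s(\cdot,\mu^\eps_s)}=\ip{\rho^\eps_s,\mc DG_s(\cdot,\mu^\eps_s)} .
\end{equation}
\begin{lemma}\label{lem:ito}
We have
\begin{equation}\label{eq:ito}
d\fl{G_s}_s=\fl{\mc DG_s}_s\,ds+\frac1\eps\ip{J_s,A^{G_s}_s}\,ds+\frac1N\sum_i\nabla^\eps G_s(\check\Xi^i_s,\tilde\mu_s)\cdot(h\,dW^i_s+\check u^i_s\,ds)+d\mc E_s .
\end{equation}
If $G_s'=\OO(\varsigma)$, the oscillation of $\mc E$ on an interval of length $\delta$ has $L^4$ norm at most $C\varsigma(\delta^{1/2}+\Lambda\delta h/(N\eps))$. If $G$ does not depend on $\mu$, then $A^G=0$ and $\mc E=0$.
\end{lemma}
\begin{proof}
The map $x\mapsto\delta_x$ is $C^2$ with values in $H^{-k}$. So $G_s(\check\Xi^i_s,\tilde\mu_s)$ is a $C^2$ function of finitely many It\^o processes. Apply It\^o's formula, average over $i$, and subtract \eqref{eq:chain}. Use $h\,d\tilde\mu_s=h\,\partial_s\mu^\eps_s\,ds+\eps^{-1}J_s\,ds+d\mc N_s$. We obtain \eqref{eq:ito}, where $\mc E$ is the sum of $\int\ip{d\mc N_s,A^{G_s}_s}$ and the second order terms that involve $\tilde\mu$.

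The first part is bounded by \eqref{eq:noise}, since $\sigma$ is bounded. The quadratic variation of $\tilde\mu$ in $H^{-k}$ has rate $O(1/N)$, and its covariation with one $\check\Xi^i$ has rate $O(1/(N\eps))$. The second part therefore has time derivative at most $C\varsigma\Lambda h(N\eps)^{-1}\ip{\check\rho_s,\ip y^p}$ in absolute value.
\end{proof}

\section{Ergodic-Type Estimates for the McKean-Vlasov Equation}\label{sec:ergodic}
We introduce two test functions, one for each time scale, and first apply them to $\rho^\eps$. Let $\omega_s=(1+s/\eps^2)^{-2}$. Both $\omega$ and $\omega^2$ have integral at most $\eps^2$ over $[0,\infty)$.

\emph{The fast test function.} For $G=\OO(1)$ and $s\le t$, put $w_s=(Q_{(t-s)/\eps^2}G-\bar G)(\cdot,\mu^\eps_t)$. It does not depend on $\mu$, and
\[
(\partial_s+L^\eps_{\mu^\eps_s})w_s=\eps^{-2}(L^0_{\mu^\eps_s}-L^0_{\mu^\eps_t})w_s+(\eps^{-1}L^1_{\mu^\eps_s}+L^2_{\mu^\eps_s})w_s .
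\]
By \eqref{eq:speed}, $\|\mu^\eps_s-\mu^\eps_t\|_{-k}\le C\eps\cdot(t-s)/\eps^2$. Lemma \ref{lem:poisson} therefore gives
\begin{equation}\label{eq:fast}
w_s=\OO(\omega_{t-s}),\qquad (\partial_s+L^\eps_{\mu^\eps_s})w_s=\OO(\eps^{-1}\Lambda^2\omega_{t-s}).
\end{equation}
Inserting $w$ in \eqref{eq:chain}, we get
\begin{equation}\label{eq:relax}
|\ip{\rho^\eps_t,(G-\bar G)(\cdot,\mu^\eps_t)}|\le C\Lambda^2(\eps+\omega_t).
\end{equation}
By A3), the function $b\cdot\nabla e_\xi=\OO(\Lambda)$ has average zero. So \eqref{eq:speed} improves to
\begin{equation}\label{eq:speed2}
\eps\|\partial_t\mu^\eps_t\|_{-k}\le C(\eps+\omega_t).
\end{equation}

\emph{The slow test function.} For $\phi=\phi(x)=\OO(1)$ put
\[
\Cor\phi=\phi_1+\eps\phi_2=\OO(\Lambda^2),\qquad \Rem\phi=L^2\phi_1+L^1\phi_2+\eps L^2\phi_2=\OO(\Lambda^4).
\]
These are differential operators in $x$ with admissible coefficients. By the definition of $\phi_1$ and $\phi_2$,
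\begin{equation}\label{eq:corr}
L^\eps(\phi+\eps\Cor\phi)=\bar L\phi+\eps\Rem\phi,\qquad \nabla^\eps(\phi+\eps\Cor\phi)=\Sigma^\top\nabla\phi+\OO(\eps\Lambda^3).
\end{equation}
Let $v$ solve $\partial_sv+\bar L_{\mu^\eps_s}v=0$ with $v_t=\phi$, and put $V_s=v_s+\eps\Cor v_s$. By \eqref{eq:oleinik}, $v_s=\OO(1)$ and $\partial_sv_s=\OO(\Lambda^2)$. Then \eqref{eq:speed2} and \eqref{eq:corr} give
\begin{equation}\label{eq:slow}
\mc DV_s=(\bar L-\bar L_{\mu^\eps_s})v_s+\OO\big((\eps+\omega_s)\Lambda^4\big),\qquad V_s'=\OO(\eps\Lambda^2),\qquad \nabla^\eps V_s=\OO(\Lambda^3).
\end{equation}
Insert $V$ in \eqref{eq:chain}, with $\phi=e_\xi$. The first term in \eqref{eq:slow} vanishes at $\mu=\mu^\eps_s$, so $|\ip{\mu^\eps_t,e_\xi}-v_0(x_0)|\le C\eps\Lambda^4$. Hence $\|\mu^\eps_t-\Psi(\mu^\eps)_t\|_{-k}\le C\eps$. By \eqref{eq:Psi} and Gronwall's inequality,
\begin{equation}\label{eq:homrate}
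\sup_{t\le T}\|\mu^\eps_t-\bar\mu_t\|_{-k}\le C\eps .
\end{equation}
This is the rate found in \cite{BS2}. Assumption A4) has not been used so far.

\section{Uniform Bounds for the Controlled Fluctuations}\label{sec:uniform}
Conditions A4)(ii)--(iv) enter only through the next lemma, which is proved in Appendix \ref{app:backward}.
\begin{lemma}\label{lem:backward}
Assume one of A4)(ii)--(iv). Let $\psi=\psi(z)=\OO(1)$ and $t\le T$. For large $N$ there is a $C^{1,2}$ function $w$ on $[0,t]\times\R^d\times\Y$ with
\[
(\partial_s+L^\eps_{\mu^\eps_s})w_s=0,\qquad w_t=\psi,\qquad |w|+|\nabla_zw|+|\nabla_z^2w|\le C\eps^{-4}\Lambda^3\ip y^p .
\]
In case (iv) the two equations are asserted only on the set $\{y=y_0+(x-x_0)/\eps\}$, which carries $\rho^\eps$ and $\check\rho$.
\end{lemma}

\begin{proposition}\label{prop:uniform}
Assume A1)--A4). Then $\sup_{t\le T}(\Gamma(t)+\Theta(t))\le C$, and for every family $G=\OO(1)$,
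\[
\sup_{t\le T}\|\fl G_t\|_{L^4}\le C\Lambda^{4K}.
\]
\end{proposition}
\begin{proof}
For $0\le j\le K$, let $(E_j)$ be the statement that for every family $G=\OO(1)$ there is $C$ with
\[
\|\fl G_t\|_{L^4}\le C\Lambda^{4j}\eps^{j-K}S(t),\qquad t\le T .
\]
Lemma \ref{lem:moments} gives $\|\fl G_t\|_{L^4}\le Ch$. So for each family, finitely many $N$ may be ignored.

\emph{Step 1: a polynomial bound.} Under A4)(i), the bound $Ch$ already gives $(E_0)$. In the other cases $K=7$, and we prove $(E_1)$. Take $w$ from Lemma \ref{lem:backward} with $\psi=G(\cdot,\mu^\eps_t)$. It\^o's formula gives
\[
\fl\psi_t=h\int_0^t\ip{\check\rho_s,(L^\eps_{\tilde\mu_s}-L^\eps_{\mu^\eps_s})w_s}\,ds+\frac1N\sum_i\int_0^t\nabla^\eps w_s(\check\Xi^i_s,\tilde\mu_s)\cdot(h\,dW^i_s+\check u^i_s\,ds).
\]
The first integrand, multiplied by $h$, is at most $C\eps^{-6}\Lambda^3\ip{\check\rho_s,\ip y^p}\|\tilde Z_s\|_{-k}$ in absolute value. We bound it as in \eqref{eq:freeze}, and we bound the second term by \eqref{eq:noise}. Thus $\|\fl\psi_t\|_{L^4}\le C\eps^{-6}\Lambda^3S(t)$. Applying \eqref{eq:freeze} to $G-\psi$ gives $(E_1)$.

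\emph{Step 2: the fast part.} Assume $(E_j)$, and apply \eqref{eq:ito} to the fast test function $w$. Split
\[
\mc Dw_s=(\partial_s+L^\eps_{\mu^\eps_s})w_s+(L^\eps-L^\eps_{\mu^\eps_s})w_s .
\]
For the first term use \eqref{eq:fast} and $(E_j)$. For the second use \eqref{eq:freeze}, with $L^\eps w_s=\OO(\eps^{-2}\Lambda^2\omega_{t-s})$. For the noise use \eqref{eq:noise}, with $\nabla^\eps w_s=\OO(\eps^{-1}\Lambda\omega_{t-s})$. Since $S$ is nondecreasing, integration in $s$ gives
\begin{equation}\label{eq:F}
\big\|\fl{(G-\bar G)(\cdot,\mu^\eps_t)}_t\big\|_{L^4}\le C\Lambda^{4j+2}\eps^{j+1-K}S(t)+C\Lambda^2(1+\Gamma(t)).
\end{equation}

\emph{Step 3: the slow part.} Assume $(E_j)$, and let $\phi=\phi(x)=\OO(1)$. We have $\fl\phi_t=\fl{V_t}_t-\eps\fl{\Cor\phi}_t$. Apply \eqref{eq:ito} to $V$. Use $(E_j)$ for $\eps\Cor\phi$ and for the remainder in \eqref{eq:slow}. Use \eqref{eq:freeze} for $(\bar L-\bar L_{\mu^\eps_s})v_s$ and for the term with $J$; in the latter, the factor $1/\eps$ is cancelled by $V_s'=\OO(\eps\Lambda^2)$. The noise and $\mc E$ contribute at most $C\Lambda^3$. Hence
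\begin{equation}\label{eq:S}
\|\fl\phi_t\|_{L^4}\le C\Lambda^{4j+4}\eps^{j+1-K}S(t)+C\Lambda^3\Big(1+\int_0^t(\Gamma+\Theta)(s)\,ds\Big).
\end{equation}

\emph{Step 4: conclusion.} Write
\[
G=\big(G-G(\cdot,\mu^\eps_t)\big)+(G-\bar G)(\cdot,\mu^\eps_t)+\bar G(\cdot,\mu^\eps_t),
\]
and apply \eqref{eq:freeze}, \eqref{eq:F} and \eqref{eq:S} to the three terms. For $j<K$ we have $\eps^{j+1-K}\ge1$, so $(E_j)$ implies $(E_{j+1})$. Thus $(E_K)$ holds.

Now use \eqref{eq:S} with $j=K$ and $\phi=e_\xi$, and use $(E_K)$ for $\eps L^\eps e_\xi=\OO(\Lambda^2)$. Combine these with \eqref{eq:compare} and integrate in $\xi$ by \eqref{eq:fourier} and Minkowski's inequality. Since $k>d/2+4K+4$, we obtain
\[
\Gamma(t)\le C+C\eps S(t)+C\int_0^t(\Gamma+\Theta)(s)\,ds,\qquad \Theta(t)\le CS(t).
\]
Therefore $S(t)\le C+C\eps S(t)+C\int_0^tS(s)\,ds$. For small $\eps$, Gronwall's inequality gives $S(T)\le C$, and all the claims follow.
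\end{proof}

\begin{remark}
The proof uses only $1\le h\le\sqrt N$. Taking $u=0$ and $h=\sqrt N$ gives $\sup_t\E\|\mu^N_t-\mu^\eps_t\|_{-k}^4\le CN^{-2}$ under any of A4)(ii)--(iv), however slowly $\eps$ tends to zero.
\end{remark}

\section{Identification of the Limit and Tightness}\label{sec:limit}
\begin{lemma}\label{lem:lln}
Let $G$ be a fixed admissible function and $t>0$. For $j=0,1$ and every $q<\infty$,
\[
\ip{\check\rho_t,G^{(j)}(\cdot,\tilde\mu_t)}\to\ip{\bar\rho_t,G^{(j)}(\cdot,\bar\mu_t)}
\]
in $L^q(\Omega)$ or $L^q(\Omega;H^k)$, respectively. The norms are bounded uniformly in $t$. The same holds for $(\rho^\eps_t,\mu^\eps_t)$ in place of $(\check\rho_t,\tilde\mu_t)$, and in that case A4) is not needed.
\end{lemma}
\begin{proof}
For $\psi\in C_c^\infty(\R^d\times\Y)$, \eqref{eq:relax} and \eqref{eq:homrate} give $\ip{\rho^\eps_t,\psi}\to\ip{\bar\rho_t,\psi}$. By Proposition \ref{prop:uniform}, $\ip{\check\rho_t-\rho^\eps_t,\psi}$ and $\|\tilde\mu_t-\mu^\eps_t\|_{-k}$ are $O(1/h)$ in $L^4$. Thus $\check\rho_t\to\bar\rho_t$ weakly and $\tilde\mu_t\to\bar\mu_t$ in $H^{-k}$, in probability.

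The function $G^{(j)}$ is Lipschitz in $\mu$ and continuous in $z$, with bounds polynomial in $y$. Weak convergence implies convergence of the integrals of bounded continuous Hilbert space valued functions, by Skorokhod's representation. Lemma \ref{lem:moments} extends this to polynomial growth and supplies the uniform integrability.
\end{proof}

Define the controlled source and the remainder by
\[
\ip{\ell^N_t,\phi}=\frac1N\sum_i\int_0^t\nabla\phi(\check X^i_s)\cdot\Sigma(\check\Xi^i_s,\tilde\mu_s)\check u^i_s\,ds,\qquad
R^N_t=\tilde Z_t-\int_0^t\mc L_s^*\tilde Z_s\,ds-\ell^N_t .
\]
Both are sums of derivatives of order at most two of finite measures, and both belong to $C([0,T];H^{-k})$. By Lemma \ref{lem:K}, $\tilde Z=\mc K(\ell^N+R^N)$.

\begin{proposition}\label{prop:remainder}
We have $\E\sup_t\|R^N_t\|_{-k}^2\to0$. Consequently $\tilde Z-\mc K\ell^N\to0$ in probability in $C([0,T];H^{-r})$.
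\end{proposition}
\begin{proof}
Let $\phi=e_\xi$. By \eqref{eq:fourier} and dominated convergence, it suffices to show that $\|\sup_t|\ip{R^N_t,\phi}|\|_{L^2}$ is at most $C\Lambda^{4K+4}$ and tends to zero for each $\xi$. Apply \eqref{eq:ito} to $\phi+\eps\Cor\phi$. By \eqref{eq:compare}, \eqref{eq:noise}, \eqref{eq:speed2}, \eqref{eq:corr} and Proposition \ref{prop:uniform},
\[
\ip{R^N_t,\phi}=-\eps\fl{\Cor\phi}_t+\int_0^t\big(\fl{\bar L\phi}_s-\ip{\tilde Z_s,\mc L_s\phi}\big)ds+\int_0^t\ip{J_s,A^{\Cor\phi}_s}\,ds+R^0_t,
\]
where $\|\sup_t|R^0_t|\|_{L^4}\le C\Lambda^{4K+4}(\eps+a+1/h)$. We treat the other three terms in turn.

\emph{The corrector.} Cover $[0,T]$ by $O(\eps^{-2})$ intervals of length $\eps^2$, and apply \eqref{eq:ito} to $\Cor\phi$ on each of them. We have $\mc D\Cor\phi=\OO(\eps^{-2}\Lambda^4)$ and $\nabla^\eps\Cor\phi=\OO(\eps^{-1}\Lambda^3)$. By Proposition \ref{prop:uniform}, \eqref{eq:freeze} and \eqref{eq:noise}, the supremum of $|\fl{\Cor\phi}_t|$ over one interval has $L^4$ norm at most $C\Lambda^{4K+4}$. Summing fourth powers gives
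\[
\big\|\sup_t\eps|\fl{\Cor\phi}_t|\big\|_{L^4}\le C\eps^{1/2}\Lambda^{4K+4}.
\]

\emph{The linearization.} Write
\[
\fl{\bar L\phi}_s=\fl{\bar L_{\bar\mu_s}\phi}_s+\fl{(\bar L_{\mu^\eps_s}-\bar L_{\bar\mu_s})\phi}_s+h\ip{\check\rho_s,(\bar L_{\tilde\mu_s}-\bar L_{\mu^\eps_s})\phi}.
\]
The first term is $\ip{\tilde Z_s,\bar L_{\bar\mu_s}\phi}+O(\Lambda^2/h)$, by \eqref{eq:compare}. The second is $O(\eps\Lambda^{4K+2})$ in $L^4$, by \eqref{eq:homrate}. By Taylor's formula at $\tilde\mu_s$, the third is $\ip{\tilde Z_s,A_s^{\bar L\phi}}+O(\Lambda^2\|\tilde Z_s\|_{-k}^2/h)$. Finally, $A_s^{\bar L\phi}$ is bounded by $C\Lambda^2$ in $H^k$, and it tends to $B_s\phi$ in $L^4(\Omega;H^k)$ by Lemma \ref{lem:lln}. Since $\Gamma(T)\le C$, the required bound and limit follow.

\emph{The flux.} This term is bounded by $C\Lambda^2$ in $L^2$, by \eqref{eq:freeze}. Put $A_s=\ip{\bar\rho_s,\phi_1'(\cdot,\bar\mu_s)}$. By Lemma \ref{lem:lln}, $A^{\Cor\phi}\to A$ in $L^4(\Omega\times[0,T];H^k)$, while $J$ is bounded in $L^4(\Omega\times[0,T];H^{-k})$. With an arbitrarily small error we may thus replace $A^{\Cor\phi}$ by a deterministic step function close to $A$. It remains to show that $\sup_t\|\int_0^tJ_s\,ds\|_{-k}\to0$ in $L^2$. For each $t$,
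\[
\int_0^tJ_s\,ds=\eps(\tilde Z_t-\mc N_t),
\]
which is $O(\eps)$ in $L^4$ by Proposition \ref{prop:uniform} and \eqref{eq:noise}. The $\frac12$-H\"older norm of this primitive is bounded in $L^2(\Omega)$, so the convergence is uniform in $t$.
\end{proof}
The flux term is the one for which \cite{BS} introduces a doubled corrector problem. The bound on $J$ makes that construction unnecessary here.

\begin{lemma}\label{lem:tight}
The sequence $\ell^N$ is tight in $C([0,T];H^{-k})$, and $u\mapsto\ell^u$ is a compact operator from $\mc U$ to this space.
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(\R^d;[0,1])$, and define $\ell^{N,\chi}$ as $\ell^N$ with $\chi\Sigma$ in place of $\Sigma$. It is supported in a fixed compact set. By the Cauchy-Schwarz inequality,
\[
\|\ell^{N,\chi}_t-\ell^{N,\chi}_s\|_{-k+1}\le C|t-s|^{1/4}\Big(\int_0^T\ip{\check\rho_\theta,\ip y^p}^2d\theta\Big)^{1/4}.
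\]
So $\ell^{N,\chi}$ is tight, by the theorems of Rellich and Arzel\`a-Ascoli. By Lemma \ref{lem:lln},
\[
\limsup_N\E\sup_t\|\ell^N_t-\ell^{N,\chi}_t\|_{-k}^2\le C\int_0^T\ip{\bar\rho_s,(1-\chi)^2|\Sigma(\cdot,\bar\mu_s)|^2}\,ds,
\]
which tends to zero as $\chi\uparrow1$. This proves tightness. The same two estimates, with $\bar\rho$ in place of $\check\rho$, show that the image of a ball of $\mc U$ is totally bounded.
\end{proof}

\section{The Laplace Principle and Compactness of Level Sets}\label{sec:laplace}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The infimum in \eqref{eq:rate} is attained when it is finite. So the level sets of $I$ are the images of closed balls of the Hilbert space $\mc U$ under the compact operator $u\mapsto\mc K\ell^u$, and they are compact. By \cite[Theorem 1.2.3]{DE}, it remains to prove that \eqref{eq:rep} converges to $\inf(I+F)$ for every bounded continuous $F$.

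\emph{Lower bound.} Take any controls with $\mathsf e^N\le M$. By Lemma \ref{lem:tight}, every subsequence has a further subsequence along which $(\ell^N,\mathsf e^N)$ converges in law to some $(\ell,\mathsf e)$. By Proposition \ref{prop:remainder}, $\tilde Z$ converges jointly to $\mc K\ell$. For a step function $\phi=\sum_j\phi^j\mathbf 1_{(t_j,t_{j+1}]}$ with real $\phi^j\in C_c^\infty(\R^d)$, put $\ell(\phi)=\sum_j\ip{\ell_{t_{j+1}}-\ell_{t_j},\phi^j}$. The Cauchy-Schwarz inequality gives
\[
\ell^N(\phi)^2\le2\mathsf e^N\int_0^T\ip{\check\rho_s,|\Sigma^\top(\cdot,\tilde\mu_s)\nabla\phi_s|^2}\,ds .
\]
By Lemma \ref{lem:lln}, $\ell(\phi)^2\le2\mathsf e\,\|\Sigma^\top\nabla\phi\|_{\mc U}^2$ almost surely. By separability and continuity this holds for all such $\phi$ simultaneously. The Riesz theorem then yields, almost surely, some $u\in\mc U$ with $\ell=\ell^u$ and $\frac12\|u\|_{\mc U}^2\le\mathsf e$. Thus $I(\mc K\ell)\le\mathsf e$, and
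\[
\liminf_N\E[\mathsf e^N+F(\tilde Z)]\ge\inf(I+F).
\]
Letting $M\to\infty$ proves the lower bound.

\emph{Upper bound.} Let $u\in C_c^\infty([0,T]\times\R^d\times\Y;\R^n)$, and use the feedback controls $u^i_t=u(t,\tilde\Xi^i_t)$. They are bounded, so $\check u^i=u^i$ and $\check\rho=\tilde\rho$ for large $N$. Lemmas \ref{lem:lln} and \ref{lem:tight} give $\mathsf e^N\to\frac12\|u\|_{\mc U}^2$ and $\ell^N\to\ell^u$ in probability. By Proposition \ref{prop:remainder}, the limit superior of \eqref{eq:rep} is at most $\frac12\|u\|_{\mc U}^2+F(\mc K\ell^u)$. This expression is continuous in $u$, and the functions $u$ considered are dense in $\mc U$. Its infimum over them is therefore $\inf(I+F)$.
\end{proof}

\section{Centering at the Homogenized Law}\label{sec:hom}
\begin{proof}[Proof of Theorem \ref{thm:hom}]
Put $\nu^\eps=(\mu^\eps-\bar\mu)/\eps$, which is bounded in $C([0,T];H^{-k})$ by \eqref{eq:homrate}. Apply \eqref{eq:chain} to $\phi+\eps\Cor\phi$, subtract the equation of $\bar\mu$, and divide by $\eps$. This shows that $\nu^\eps=\mc K\ell^\eps$, where
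\begin{align*}
\ip{\ell^\eps_t,\phi}={}&\Cor\phi(z_0,\delta_{x_0})-\ip{\rho^\eps_t,\Cor\phi(\cdot,\mu^\eps_t)}+\int_0^t\big\langle\rho^\eps_s,\big(\Rem\phi+(\Cor\phi)'[\partial_s\mu^\eps_s]\big)(\cdot,\mu^\eps_s)\big\rangle\,ds\\
&+\int_0^t\Big(\eps^{-1}\ip{\mu^\eps_s,(\bar L_{\mu^\eps_s}-\bar L_{\bar\mu_s})\phi}-\ip{\nu^\eps_s,B_s\phi}\Big)ds .
\end{align*}
By \eqref{eq:speed2}, $\partial_s\mu^\eps$ is bounded in $L^2([0,T];H^{-k})$. So for $\phi=e_\xi$ every term is bounded by $C\Lambda^4$.

Fix $\xi$. Since $\phi_1$ has average zero, the second term is $O(\eps+\omega_t)$ by \eqref{eq:relax}. It is $O(\eps)$ if $b\equiv0$. The last integral tends to zero uniformly in $t$, by Taylor's formula and Lemma \ref{lem:lln}. In the remaining integral, Lemma \ref{lem:lln} gives the limit of the term with $\Rem\phi$. It also shows that $\ip{\rho^\eps_s,(\Cor\phi)'(\cdot,\mu^\eps_s)}$ converges in $L^2([0,T];H^k)$ to $\ip{\bar\rho_s,\phi_1'(\cdot,\bar\mu_s)}$. Moreover $\partial_s\mu^\eps\to\partial_s\bar\mu$ weakly in $L^2([0,T];H^{-k})$, by \eqref{eq:homrate}. So this integral converges to the one in \eqref{eq:bias}. The convergence is uniform in $t$ by equicontinuity.

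By dominated convergence in $\xi$, $\ell^\eps\to\ell^*$ in $C([t_0,T];H^{-k})$ for every $t_0$ as in the theorem, and $\ell^\eps$ is bounded on $[0,T]$. The estimate of Lemma \ref{lem:K} now gives $\nu^\eps\to\mu^{(1)}$ in $C([t_0,T];H^{-r})$.

We have $\bar Z^N=Z^N+h\eps\,\nu^\eps$. If $\lambda<\infty$, then A4)(i) holds with $K=1$, so Theorem \ref{thm:main} applies. A convergent deterministic translation translates the rate function. This proves (a) and the principle in (b).

Since $I$ is good and vanishes only at $0$, we have $Z^N\to0$ in probability. In case (b), therefore, $\bar Z^N_t\to\lambda\mu^{(1)}_t$ for each $t>0$, whereas $\bar Z^N_0=0$. This excludes tightness when $\mu^{(1)}_0\ne0$, that is, when $\Phi(z_0,\delta_{x_0})\neq0$.

In case (c) the norm of $h\eps\,\nu^\eps$ tends to infinity. The level sets of $I$ are bounded, so Theorem \ref{thm:main} gives $a^2\log\Prob(\bar Z^N\in B)\to-\infty$ for every ball $B$. The large deviations lower bound would force a rate function for $\bar Z^N$ to be identically infinite. This contradicts the upper bound for the whole space.
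\end{proof}

\section{Conclusions and Open Questions}\label{sec:concl}
Under A4), the upper restriction on the scaling in \eqref{eq:window} comes only from the deterministic bias $\mu^\eps-\bar\mu$. Once the bias is removed, one rate function governs the whole moderate deviations range.

Two questions remain. Example \ref{ex:counter} uses a coefficient that is not globally Lipschitz, and we do not know whether A4) can be dropped when all coefficients are globally Lipschitz. The undecided case combines degenerate noise, a fast motion that is not contractive, and a scaling $h$ that is not bounded by any power of $1/\eps$. Also, we have optimized neither the index $r$ nor the number of derivatives required of the coefficients.

\appendix
\section{A Priori Moment Bounds}\label{app:moments}
\begin{proof}[Proof of Lemma \ref{lem:moments}]
There is nothing to prove on the torus. On $\R^m$, for small $\eps$, we have $y\cdot(f+\eps g)\le C-\kappa|y|^2/2$. Hence $P=\ip y^p$ satisfies $\eps^2L^\eps P\le C-2c_0P$, which gives the first bound.

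Put $e_i(t)=h^{-2}\int_0^t|\check u^i_s|^2ds\le1$. The control adds at most $C\eps^{-1}P\dot e_i^{1/2}\le c_0\eps^{-2}P+C_1P\dot e_i$ to the drift of $P(\check Y^i)$. So $P^i_t=e^{-C_1e_i(t)}P(\check Y^i_t)$ satisfies
\[
dP^i_t\le\eps^{-2}(C-c_0P^i_t)\,dt+\eps^{-1}\beta^i_t\cdot dW^i_t,\qquad |\beta^i_t|\le CP^i_t .
\]
After localization, this gives $\sup_{i,t}\E\ip{\check Y^i_t}^p\le C$ for every $p$. It also gives
\[
\frac1N\sum_iP^i_t\le C+\frac1{N\eps}\sum_i\int_0^te^{-c_0(t-s)/\eps^2}\beta^i_s\cdot dW^i_s .
\]
For fixed $t$, the last term is $O(N^{-1/2})$ in $L^q$ by the Burkholder-Davis-Gundy inequality. As $P(\check Y^i_t)\le e^{C_1}P^i_t$, the second bound follows.

Finally, let $\mathsf m_t=\ip{\tilde\rho_t,\ip y^2}\ge1$ and $e(t)=h^{-2}N^{-1}\sum_i\int_0^t|u^i_s|^2ds\le2M$. The drift of $\mathsf m$ is at most $\eps^{-2}(C-2c_0\mathsf m)+C\eps^{-1}(\mathsf m\dot e)^{1/2}$. Its quadratic variation has rate at most $C\eps^{-2}\mathsf m$. So the drift of $\mathsf m^q$ is at most $\eps^{-2}(C-c_0\mathsf m^q)+C_1\mathsf m^q\dot e$. The integrating factor $e^{-C_1e(t)}$ gives $\E\mathsf m_t^q\le C$.
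\end{proof}

\section{Regularity of the Frozen Semigroup and the Poisson Equation}\label{app:poisson}
We use the local Schauder estimates \cite[Theorem IV.10.1]{LSU} in the following form. Consider a uniformly parabolic equation whose coefficients have spatial derivatives bounded by powers of $\ip y$. Rescale it on a cylinder whose radius is a large negative power of $\ip y$. Then the derivatives of order $l+2$ of a solution are bounded by a power of $\ip y$ times its local supremum. If the cylinder meets the initial time, the local $C^{l+3}$ norm of the initial datum must be added to this supremum. For time dependent coefficients we use only $l=0$, for which a polynomially bounded Lipschitz constant in time suffices.

\begin{proof}[Proof of Lemma \ref{lem:poisson}]
The argument uses transfer formulas of the type found in \cite{PV}. Write $\vartheta=(x,\mu)$ and $\tilde Q^\vartheta_s=Q^\vartheta_s-\pi^\vartheta$. For functions of $y$ put $|\psi|_{l,p}=\max_{|\beta|\le l}\sup_y\ip y^{-p}|\partial^\beta\psi|$. Call a family of operators $\mathsf T$ \emph{tame} if for each $l$ there is $l'$ such that for each $p$ there are $p',C$ with $|\mathsf T\psi|_{l,p'}\le C|\psi|_{l',p}$, uniformly in $\vartheta$. Call $\mathsf T_s$ \emph{decaying} if $C$ can be replaced by $Ce^{-c_0s}$, where $c_0$ may depend on $l$ and $p$.

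By A1) and A2), $L^0\ip y^p\le C-c_0\ip y^p$ for $p\ge2$. By ellipticity, the transition density of $Q^\vartheta_1$ is bounded below on compact sets. Both facts hold uniformly in $\vartheta$. Under this drift condition and minorization, Harris' theorem \cite{HM} gives a unique invariant law and the uniform bounds
\[
|\pi^\vartheta\psi|\le C|\psi|_{0,p},\qquad |\tilde Q^\vartheta_s\psi|_{0,p}\le Ce^{-c_0s}|\psi|_{0,p}.
\]
Thus $\pi^\vartheta$ is tame, and by the Schauder estimates $\tilde Q^\vartheta_s$ is decaying.

The operator $\delta L=L^0_{\vartheta_1}-L^0_\vartheta$ annihilates constants. So Duhamel's formula reads $Q^{\vartheta_1}_s-Q^\vartheta_s=\int_0^sQ^{\vartheta_1}_{s-t}\,\delta L\,\tilde Q^\vartheta_t\,dt$. Letting $s\to\infty$ and subtracting, we obtain
\begin{align*}
\pi^{\vartheta_1}-\pi^\vartheta&=\int_0^\infty\pi^{\vartheta_1}\delta L\,\tilde Q^\vartheta_t\,dt,\\
\tilde Q^{\vartheta_1}_s-\tilde Q^\vartheta_s&=\int_0^s\tilde Q^{\vartheta_1}_{s-t}\,\delta L\,\tilde Q^\vartheta_t\,dt-\int_s^\infty\pi^{\vartheta_1}\delta L\,\tilde Q^\vartheta_t\,dt .
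\end{align*}
Measure increments of $\vartheta$ in any of the spaces $\R^d\times H^{-l}$, $l>d/2$. By A1), all $\vartheta$-derivatives of $L^0$ are tame. The two identities show first that the difference quotients of $\pi^\vartheta$ are tame and those of $\tilde Q^\vartheta_s$ are decaying. Using this on their right hand sides shows that $\pi^\vartheta$ and $\tilde Q^\vartheta_s$ are differentiable in $\vartheta$. The derivatives are given by the same expressions, with $\vartheta_1=\vartheta$ and with $\delta L$ replaced by the derivative of $L^0$.

These expressions can be differentiated again by the product rule. Convolutions and tails of decaying exponentials decay exponentially. By induction, all derivatives of $\pi^\vartheta$ are tame and all derivatives of $\tilde Q^\vartheta_s$ are decaying. Leibniz's rule for $\pi^\vartheta G(\vartheta,\cdot)$ and $\tilde Q^\vartheta_sG(\vartheta,\cdot)$ now gives the stated bounds. The assertions on $\mathsf PG$ follow by integration in $s$.
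\end{proof}

\section{Polynomial Bounds for the Backward Equation}\label{app:backward}
\begin{proof}[Proof of Lemma \ref{lem:backward}]
Let $\Xi=(X,Y)$ be the diffusion with generator $L^\eps_{\mu^\eps_s}$. In cases (ii) and (iii) put $w_s(z)=\E[\psi(\Xi_t)\mid\Xi_s=z]$. By Appendix \ref{app:moments}, $|w|\le C\ip y^p$.

\emph{Case (iii).} In the variables $(s/\eps^2,x/\eps,y)$ the equation is uniformly parabolic. Its coefficients and their Lipschitz constants are bounded by a power of $\ip y$, uniformly in $\eps$; for the time variable this uses \eqref{eq:speed}. The Schauder estimates give the bound, with $\eps^{-2}$ in place of $\eps^{-4}$.

\emph{Case (iv).} Substitute $y=y_0+(x-x_0)/\eps$ in the coefficients and in $\psi$. Let $w_s(x)$ solve the resulting backward equation on $\R^d$, and regard it as a function of $z$ that does not depend on $y$. In the variables $(s/\eps^2,x/\eps)$ this equation is uniformly parabolic, by A2). We conclude as in case (iii).

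\emph{Case (ii).} The coefficients have bounded first derivatives and polynomially bounded higher derivatives. So $\Xi$ is twice differentiable in its starting point in every $L^q$, and $w$ is a classical solution \cite[Sections 2.8--2.9]{Kr}. Let $\eta=(\eta^x,\eta^y)$ and $\zeta$ be the first and second derivatives of $\Xi$ in a unit direction.

We first remove the singular drift of $\eta^x$. Let $\chi$ be smooth, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. For $\delta>0$ put
\[
F_s(z)=x+\eps\chi(\eps^\delta y)\Phi(z,\mu^\eps_s),\qquad \Upsilon_s=(\partial_s+L^\eps_{\mu^\eps_s})F_s,\qquad \hat\eta_s=\nabla F_s(\Xi_s)\eta_s .
\]
Since $\hat\eta$ is the derivative of $F_s(\Xi_s)$, it has drift $(\nabla\Upsilon)\eta$ and diffusion coefficient $(\nabla\nabla^\eps F)\eta$. By \eqref{eq:speed} there is $p_0\ge1$, independent of $\delta$, such that
\[
\eps^{-1}\big(|\nabla(F-x)|+|\nabla^2F|\big)+|\nabla\nabla^\eps F|^2+\eps|\nabla\Upsilon|\le C\ip y^{p_0}.
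\]
For $|y|\le\eps^{-\delta}$ we even have $|\nabla\Upsilon|\le C\ip y^{p_0}$, because $L^0\Phi=-b$. For $|y|\ge2\eps^{-\delta}$ we have $F=x$, and the left side is bounded by a constant, because the coefficients are Lipschitz. With $\delta=1/(2p_0)$ we obtain $|\nabla^2F|\le C$ and
\[
|\hat\eta-\eta^x|\le C\eps^{1/2}|\eta|,\qquad |\nabla\Upsilon|+|\nabla\nabla^\eps F|^2\le\varkappa(y):=C\min\{\ip y^{3p_0},\eps^{-3/2}\}.
\]
In particular, $|\eta|$ is comparable to $|\hat\eta|+|\eta^y|$.

Let $q\in\{2,4\}$. The drift of $|\hat\eta|^q$ is at most $C\varkappa|\eta|^q$. The drift of $|\eta^y|^q$ is at most
\[
\frac q{2\eps^2}|\eta^y|^{q-2}\Big(2\eta^y\cdot(\nabla f+\eps\nabla g)\eta+(q-1)|(\nabla\tau)\eta|^2\Big)\le\eps^{-2}\big(C|\hat\eta|^q-c_0|\eta^y|^q\big).
\]
Here we used the contractivity inequality, $q-1\le3$, and Young's inequality.

Let $P=(R^2+|y|^2)^{p/2}$ with $p\ge3p_0+1$ and $R\ge1$. Then
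\[
|\nabla P|+\varkappa\le C_pP/R,\qquad \eps^2L^\eps P\le\min\{C_pP/R^2,\ C_{p,R}-c_0P\}.
\]
For $\theta\ge1$ consider the Lyapunov function
\[
\mc V_q(s,z,\eta)=(1+\theta\eps^2P)|\hat\eta|^q+\eps^2P|\eta^y|^q .
\]
By the preceding bounds its drift, covariation terms included, is at most
\[
C_p(R^{-1}+\theta\eps^{1/4})P|\eta|^q-c_0P|\eta^y|^q+(C-c_0\theta)P|\hat\eta|^q+C_{p,R}\,\theta|\hat\eta|^q .
\]
Choose $\theta$ and $R$ large, and then $\eps$ small. The drift is then at most $C\mc V_q-c_0P|\eta|^q$. Since $c_0\eps^2P|\eta|^q\le\mc V_q\le CP|\eta|^q$, Gronwall's inequality gives
\begin{equation}\label{eq:firstvar}
\E\big[\ip{Y}^p|\eta|^4\big]\le C\eps^{-2}\ip y^p
\end{equation}
at all times up to $T$, for every large $p$ and all sufficiently small $\eps$.

The process $\zeta$ starts at $0$ and solves the same linear equation as $\eta$, with two additional terms. For some $p_1$, they are bounded by $C\eps^{-2}\ip Y^{p_1}|\eta|^2$ in the drift and by $C\eps^{-1}\ip Y^{p_1}|\eta|^2$ in the diffusion coefficient. The function $\mc V_2$ is a quadratic form whose coefficients and their $z$-gradients are $O(P)$. So these terms add to the drift of $\mc V_2(s,\Xi,\zeta)$ at most
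\[
C\eps^{-2}P\big(\ip Y^{p_1}|\eta|^2|\zeta|+\ip Y^{2p_1}|\eta|^4\big)\le c_0P|\zeta|^2+C\eps^{-4}P\ip Y^{2p_1}|\eta|^4 .
\]
The first term on the right is absorbed by the negative part of the drift. By \eqref{eq:firstvar}, $\E\mc V_2(s,\Xi_s,\zeta_s)\le C\eps^{-6}\ip y^{p+2p_1}$, and hence $\E[\ip Y^p|\zeta|^2]\le C\eps^{-8}\ip y^{p+2p_1}$.

The first and second directional derivatives of $w$ are $\E[\nabla\psi(\Xi_t)\eta_t]$ and $\E[\nabla^2\psi(\Xi_t)(\eta_t,\eta_t)+\nabla\psi(\Xi_t)\zeta_t]$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\end{document}
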